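\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{introtheorem}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\f}{\varphi}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Coc}{C_{har}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Rigidity for arbitrary Mumford curves]{Measure-theoretic rigidity for hyperelliptic\\ and arbitrary Mumford curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Cornelissen and Kool showed that two non-hyperelliptic Mumford curves are isomorphic if and only if some boundary map between the limit sets of their Schottky groups is absolutely continuous and respects the algebraic relations between harmonic measures. They left the hyperelliptic case open.

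We settle that case. The criterion holds for every Mumford curve of genus at least three over a field of characteristic different from two, whatever the residue characteristic. It is false in genus two, and for hyperelliptic curves of every genus in characteristic two. We then prove a criterion without exceptions: a boundary map is M\"obius as soon as it has a nonzero density, at a single point, with respect to one suitable product of two harmonic measures.

The proof in the hyperelliptic case recovers the image of the skeleton in the projective line from residues, and then counts the roots of the difference of two equations.
\end{abstract}

\maketitle

\section*{Introduction}

An isomorphism between the Fuchsian groups of two compact hyperbolic surfaces induces an equivariant homeomorphism of the circle. By Mostow \cite{Mostow} and Kuusalo \cite{Kuusalo}, this map is either M\"obius or singular. Versions for trees and other negatively curved spaces, in terms of Patterson--Sullivan measures, are due to Coornaert \cite{Coornaert} and to Hersonsky and Paulin \cite{HP}. For Mumford curves the problem was taken up by Cornelissen and Kool \cite{CK}, whose result we now recall.

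Let $k$ be a complete discretely valued field, and $K$ a complete algebraically closed extension. Let $\Gamma_1,\Gamma_2\leq\PGL(2,k)$ be Schottky groups of genus $g\geq2$, with limit sets $\Lambda_1,\Lambda_2$ and Mumford curves $X_1,X_2$ over $K$. Each isomorphism $\alpha\colon\Gamma_1\to\Gamma_2$ has a \emph{boundary map}, the $\alpha$-equivariant homeomorphism $\f\colon\Lambda_1\to\Lambda_2$. We call $\f$ \emph{M\"obius} if it is the restriction of an element of $\PGL(2,k)$, and \emph{absolutely continuous} if it identifies the null sets of the two Patterson--Sullivan measures.

Absolute continuity only sees the reduction graphs. Cornelissen and Kool therefore also use the spaces $\Coc(\Gamma,\ell)$ of harmonic measures of even weight $\ell$, due to Schneider and Teitelbaum. These correspond to holomorphic $\ell/2$-differentials on the curve, so they can be multiplied. The \emph{relations of degree $d$} are
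\[R_d(\Gamma)=\ker\big(\Sym^d\Coc(\Gamma,2)\to\Coc(\Gamma,2d)\big).\]
Push-forward of measures is an isomorphism $\f_*\colon\Coc(\Gamma_1,2)\to\Coc(\Gamma_2,2)$. The main theorem of \cite{CK} says that two \emph{non-hyperelliptic} Mumford curves are isomorphic if and only if some boundary map is absolutely continuous, for measures of the same conformal dimension, and respects the relations of degree at most four.

The proof identifies the canonical images of the two curves. For a hyperelliptic curve this image is a rational normal curve, on which the branch points cannot be seen, and this case is left open in \cite[Introduction and \S3]{CK}. The uniformization of hyperelliptic Mumford curves has been studied in detail (\cite[Ch.~IX]{GvdP}, and recently \cite{Yelton}, \cite{vdPT}), but we know of no later work on this question.

\subsection*{Example}
A degenerate case suggests what to expect. On the rational nodal curve $y^2=q(x)\prod_{i=1}^g(x-a_i)^2$, with $q$ quadratic, the differentials with residues $\pm1$ at one node are
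\[\omega_i=\frac{\sqrt{q(a_i)}}{x-a_i}\cdot\frac{dx}{\sqrt{q(x)}}.\]
The factor $\sqrt{q(x)}$ cancels from every homogeneous relation between the $\omega_i$, but the normalizing constants do not. So the relations remember the ratios of the numbers $q(a_i)$, and these determine $q$ up to a scalar exactly when $g\geq3$. In characteristic two, on the other hand, the holomorphic differentials of $w^2+w=\sum_{i=0}^g t_i/(x-a_i)$ are combinations of the forms $dx/(x-a_i)$, in which the $t_i$ do not appear.

\medskip

Our first two theorems show that this is the general picture.

\begin{introtheorem}\label{main}
Let $\Gamma_1,\Gamma_2\leq\PGL(2,k)$ be Schottky groups of the same genus $g\geq3$.
\begin{itemize}
\item[\textup{(i)}] Suppose that $\ch k\neq2$ and that $X_1$ is hyperelliptic. A boundary map $\f$ is M\"obius if and only if it is absolutely continuous and $\f_*R_2(\Gamma_1)\subseteq R_2(\Gamma_2)$.
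\item[\textup{(ii)}] Suppose that $\ch k\neq2$, or that $X_1$ is not hyperelliptic. Then $X_1\cong X_2$ over $K$ if and only if $\Gamma_1$ and $\Gamma_2$ are conjugate in $\PGL(2,k)$, if and only if some boundary map $\f$ is absolutely continuous and satisfies $\f_*R_d(\Gamma_1)\subseteq R_d(\Gamma_2)$ for $d=2,3,4$.
\end{itemize}
\end{introtheorem}

There is no condition on the reduction type or on the residue characteristic; for instance, $k=\mathbf{Q}_2$ is allowed. The conformal dimensions are not assumed to be equal. The remaining hypotheses are necessary:

\begin{introtheorem}\label{sharp}
After replacing $k$ by a finite extension, the following hold.
\begin{itemize}
\item[\textup{(i)}] Suppose that $g=2$, or that $\ch k=2$ and $g\geq2$ is arbitrary. There are non-isomorphic hyperelliptic Mumford curves of genus $g$, with equal conformal dimensions, and an absolutely continuous boundary map $\f$ with $\f_*R_d(\Gamma_1)=R_d(\Gamma_2)$ for all $d$.
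\item[\textup{(ii)}] Suppose that $\ch k\neq2,3$. There are non-isomorphic hyperelliptic Mumford curves of genus three and a boundary map $\f$ with $\f_*R_d(\Gamma_1)=R_d(\Gamma_2)$ for all $d$.
\end{itemize}
\end{introtheorem}

By part (ii), absolute continuity cannot be dropped from Theorem \ref{main}. This is special to hyperelliptic curves: for the others, the relations alone determine the curve.

By part (i), a criterion for all Mumford curves has to use more than the relations. It turns out to be enough to impose a weak form of absolute continuity on a product itself. A harmonic measure $\mu$ of weight $2n+2$ integrates polynomials of degree at most $2n$ over compact open subsets $U$ of the limit set. Put $\mu(U)=\int_U1\,d\mu$, and call $\mu$ \emph{nondegenerate} if $\mu(U)\neq0$ for some $U$. On small balls one has $|\mu(U)|=O(\diam(U)^{-n})$. Given measures $\mu_i\in\Coc(\Gamma_i,2n+2)$, we say that $\f$ \emph{has density $c\in K$ at} $\xi\in\Lambda_1-\{\infty\}$ if
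\begin{equation}\label{density}
|\mu_2(\f U)-c\,\mu_1(U)|=o\big(\diam(U)^{-n}\big)
\end{equation}
as $U$ runs through the balls of $\Lambda_1$ with $\sup_{a\in U}|a-\xi|\to0$.

\begin{introtheorem}\label{all}
Let $g\geq2$, let $k$ have any characteristic, and let $\mu_1$ be a nondegenerate harmonic measure of weight at least four for $\Gamma_1$. A boundary map $\f$ is M\"obius if and only if, for some harmonic measure $\mu_2$ of the same weight for $\Gamma_2$, it has a nonzero density at some point.

One can always take $\mu_1=\nu\cdot\nu'$ with $\nu,\nu'\in\Coc(\Gamma_1,2)$; if $\ch k\neq2$, any nonzero $\nu,\nu'$ will do. It then suffices to test $\mu_2=\f_*\nu\cdot\f_*\nu'$.
\end{introtheorem}

Thus, without exception, two Mumford curves are isomorphic if and only if some boundary map passes this one test. The statement, and the magnification argument in its proof, are modelled on Tukia's rigidity theorem for equivariant maps of spheres that are differentiable at a radial limit point \cite{Tukia}.

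Section \ref{trees} collects the background. Section \ref{hyp} contains the main argument: if two different equations $y^2=f_1(x)$ and $y^2=f_2(x)$ give the same residues, then $f_1-f_2$ has at least $3g$ roots, although its degree is at most $2g+2$. The three theorems are proved in Sections \ref{rigid}, \ref{examples} and \ref{general}.

\section{Trees, skeleta and harmonic measures}\label{trees}

Let $\Gamma$ be a Schottky group of genus $g\geq2$, with limit set $\Lambda$ and Mumford curve $X$. Let $T$ be the tree spanned by $\Lambda$, and put $\Sigma=\Gamma\backslash T$.

\subsection*{The skeleton}
We regard $T$ as a subset of the Berkovich line $\PP^{1,\an}$ over $K$, and $\Sigma$ as the skeleton of $X^\an$. We use the following standard facts (see \cite{Mumford}, \cite{GvdP}, \cite{BPR}, \cite{PT}).

The group $\Gamma$ acts freely on $T$, and $\Sigma$ is a finite connected metric graph with first Betti number $g$ and no points of valency one. Its complement in $X^\an$ is a disjoint union of open discs, and collapsing these gives a retraction $X^\an\to\Sigma$. The points that retract to an open edge $e$ form an open annulus $A(e)$. A finite morphism of degree $d$ between open annuli multiplies lengths on the skeleton by $d$.

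An isomorphism of Mumford curves restricts to an isometry of their skeleta, and it lifts to an element of $\PGL(2,K)$ that conjugates their Schottky groups \cite[Corollary 4.11]{Mumford}. A M\"obius transformation that maps $\Lambda_1$ to $\Lambda_2$ lies in $\PGL(2,k)$, because both are infinite subsets of $\PP^1(k)$.

\subsection*{Harmonic measures}
Let $P_d$ be the space of polynomials over $K$ of degree at most $d$. The group $\PGL(2,K)$ acts on $P_{2n}$ from the right by $p|\gamma=(p\circ\gamma)(\gamma')^{-n}$. A \emph{harmonic measure of weight $2n+2$} is a $K$-valued function $(U,p)\mapsto\int_Up\,d\mu$ that is finitely additive in the compact open set $U\subseteq\Lambda$, linear in $p\in P_{2n}$, zero for $U=\Lambda$, and satisfies
\begin{equation}\label{equiv}
\int_{\gamma U}p\,d\mu=\int_U(p|\gamma)\,d\mu\qquad(\gamma\in\Gamma).
\end{equation}
For an oriented edge $e$ of $T$, let $U(e)$ be the set of limit points towards which it points, and let $\Res_e$ be the residue along its annulus.

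\begin{theorem}[Schneider, Teitelbaum \cite{Schneider}, \cite{T1}, \cite{T2}; see {\cite[\S2]{CK}}]\label{poisson}
For $n\geq0$, the formula $\int_{U(e)}p\,d\mu=\Res_e(ph\,dz)$ defines an isomorphism $h(z)\,dz^{n+1}\mapsto\mu$ from $H^0(X,\Omega_X^{\otimes(n+1)})$ to $\Coc(\Gamma,2n+2)$.
\end{theorem}

We identify these two spaces; this defines the product of harmonic measures. In weight two, the residues along the edges identify both with the space $H_1(\Sigma,K)$ of $K$-valued cycles. The closed path in $\Sigma$ defined by $\gamma\in\Gamma-\{1\}$ corresponds to the measure
\[\nu_\gamma(U)=\sum_{\delta\in\Gamma/\langle\gamma\rangle}\big(1_U(\delta\gamma^+)-1_U(\delta\gamma^-)\big),\]
where $\gamma^+$ and $\gamma^-$ are the attracting and repelling fixed points. Indeed, for $U=U(e)$ the sum counts, with signs, the lifts of the closed geodesic that pass through $e$. Hence the boundary map of $\alpha$ satisfies
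\begin{equation}\label{abel}
\f_*\nu_\gamma=\nu_{\alpha(\gamma)}.
\end{equation}

We need the following well-known fact.

\begin{lemma}\label{faithful}
If $\ch K\neq2$, an isometry $\sigma$ of $\Sigma$ that acts trivially on $H_1(\Sigma,K)$ is the identity.
\end{lemma}

\begin{proof}
A simple cycle has coefficients $0,1,-1$, which are distinct in $K$. So $\sigma$ acts trivially on $H_1(\Sigma,\Z)$. By the Lefschetz formula, its fixed subgraph has Euler characteristic $1-g$. Such a subgraph is connected and contains every cycle. As $\Sigma$ has no points of valency one, it is all of $\Sigma$.
\end{proof}

\subsection*{Rigidity for trees}
A \emph{homothety} is a bijection that multiplies all distances by the same constant.

\begin{theorem}\label{treerigid}
The boundary map of $\alpha$ is absolutely continuous if and only if it is induced by an $\alpha$-equivariant homothety $T_1\to T_2$.
\end{theorem}

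For equal conformal dimensions this is the theorem of \cite{Coornaert}, \cite{HP} and \cite[\S1]{CK}. The general case is also known. Rescaling a tree does not change its Patterson--Sullivan measures, which gives one implication. Conversely, the associated invariant measures on pairs of limit points are ergodic \cite[Theorem 7.7]{CoornaertPacific}, so absolute continuity makes them proportional. This invariant measure, up to a scalar, determines the tree up to equivariant homothety (Furman \cite{Furman}; see \cite[Theorem A]{KN}).

In this situation the homothety descends to a homothety $F\colon\Sigma_1\to\Sigma_2$, and
\begin{equation}\label{transport}
\Res_{F(e)}\f_*\omega=\Res_e\omega
\end{equation}
for every oriented edge $e$ and every holomorphic differential $\omega$ on $X_1$. So $\f_*$ is the map denoted by $F_*$ in \cite{CK}.

\section{Hyperelliptic Mumford curves}\label{hyp}

In this section $\ch K\neq2$ and $g\geq3$. The holomorphic differentials on a hyperelliptic curve $y^2=f(x)$ of genus $g$ are the forms $p\,dx/y$ with $p\in P_{g-1}$. We regard $f$ and $p$ as binary forms of degrees $2g+2$ and $g-1$, so $f$ has $2g+2$ roots in $\PP^1(K)$. Under a change of coordinate $x=(a\tilde x+b)/(c\tilde x+d)$ with $ad-bc=1$, we multiply $p$, $y$, $f$ by the powers $g-1$, $g+1$, $2g+2$ of $c\tilde x+d$. This preserves the expression $p\,dx/y$, so in proving the next theorem we may change the coordinate for both curves at once.

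\begin{theorem}\label{key}
Let $X_j\colon y_j^2=f_j(x)$, for $j=1,2$, be Mumford curves of genus $g\geq3$. Suppose that there is a homothety $F\colon\Sigma_1\to\Sigma_2$ such that
\begin{equation}\label{equalres}
\Res_e\frac{p\,dx}{y_1}=\Res_{F(e)}\frac{p\,dx}{y_2}
\end{equation}
for all oriented edges $e$ and all $p\in P_{g-1}$. Then $f_1=f_2$.
\end{theorem}

\subsection*{The quotient tree}
We first consider one Mumford curve $X\colon y^2=f(x)$, with hyperelliptic involution $\iota$ and quotient map $\pi\colon X^\an\to\PP^{1,\an}$. The description in this subsection is familiar from the theory of Whittaker groups (\cite[Ch.~IX]{GvdP}, \cite{vdPT}). We give arguments that work in every residue characteristic.

The map $\pi$ identifies $\Sigma/\iota$ with a finite subtree $S$ of $\PP^{1,\an}$. Since $\pi^{-1}(S)=\Sigma$, it commutes with the retractions to $\Sigma$ and $S$. As vertices of $\Sigma$ we take the points of valency at least three and the isolated fixed points of $\iota$. Their images are the vertices of $S$. An open edge $e$ of $\Sigma$ is then either \emph{fixed} pointwise by $\iota$, or disjoint from $\iota e$. In the second case we call $e$ and $\pi(e)$ \emph{split}.

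The points that retract to $\pi(e)$ form an open annulus $B$, and $\pi^{-1}(B)=A(e)\cup A(\iota e)$. If $e$ is fixed, then $A(e)\to B$ has degree two and doubles lengths. If $e$ is split, then $A(e)\to B$ is an isomorphism, it preserves lengths, and $B$ contains no root of $f$.

A \emph{block} is a connected component of the complement in $S$ of the open split edges.

\begin{lemma}\label{block}
At most two roots of $f$ retract to any one block.
\end{lemma}

\begin{proof}
The roots of $f$ are the images of the Weierstrass points, and these retract to fixed points of $\iota$ in $\Sigma$. The preimage of a block is either a pair of vertices exchanged by $\iota$, or a subtree $C$ that is fixed pointwise. Only the second case needs an argument.

Lift $C$ to a subtree $\tilde C$ of $T$, and lift $\iota$ to a M\"obius transformation $s$ that fixes $\tilde C$ pointwise. A Weierstrass point that retracts to $C$ has a lift $z$ that retracts to some $t\in\tilde C$. We have $sz=\gamma z$ for some $\gamma\in\Gamma$. Retracting gives $t=\gamma t$, so $\gamma=1$. Thus $z$ is one of the two fixed points of $s$ in $\PP^1(K)$.
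\end{proof}

\subsection*{Recovering the tree from residues}
Let $\zeta$ be a \emph{leaf} of $S$, that is, a point of valency one. The points of $\PP^1(K)$ that retract to $\zeta$ form a closed disc $D$, which determines $\zeta$. Different leaves have disjoint discs. Since $\Sigma$ has no leaves, there is a single point $t\in\Sigma$ over $\zeta$. It has valency two, and $\iota$ exchanges its two directions. Orient a short segment through $t$, and let $\lambda(p)$ be the residue of $p\,dx/y$ along it. The mean and the variance of this functional locate the disc.

\begin{lemma}\label{leaf}
The disc $D$ contains two roots of $f$. If $\infty\notin D$, then $\lambda(1)\neq0$ and
\[D=\big\{x:|x-M|\leq|V/2|^{1/2}\big\},\qquad\text{where}\quad M=\frac{\lambda(x)}{\lambda(1)},\quad V=\frac{\lambda(x^2)}{\lambda(1)}-M^2.\]
\end{lemma}

Note that $x^2\in P_{g-1}$, because $g\geq3$.

\begin{proof}
Lift $t$ to $\tilde t\in T$, and lift $\iota$ to a M\"obius transformation $s$ fixing $\tilde t$. Then $s^2\in\Gamma$ fixes $\tilde t$, so $s^2=1$. Choose the coordinate $z$ on the uniformizing line so that $0$ is a limit point and $s(0)=\infty$. After scaling, $s(z)=1/z$. The point $\tilde t$ lies between $0$ and $\infty$ and is fixed by $s$, so it is the Gauss point.

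For $R>1$ close to $1$, the annulus $1/R<|z|<R$ embeds in $X$. Its quotient by $\iota$ is the disc $|u|<R$, where $u=z+1/z$. The map $\pi$ embeds this disc in $\PP^1$, and sends $|u|\leq1$ onto $D$. The points $z=\pm1$ give two roots of $f$ in $D$.

Suppose that $\infty\notin D$, and decrease $R$ so that $x$ has no pole on $|u|<R$. As $x$ is an embedding of this disc,
\[x=x_0+x_1u+x_2u^2+\cdots,\qquad|x_i|<|x_1|\quad(i\geq2),\]
and $D=\{|x-x_0|\leq|x_1|\}$. The forms $dx/y$ and $dz/z$ have no zeros on the annulus, and both change sign under $\iota$. So $dx/y=w(u)\,dz/z$ for a unit $w=\sum w_iu^i$ on the disc, and $|w_i|<|w_0|$ for $i\geq1$. The assertion is invariant under affine changes of $x$ and under scaling of $\lambda$. We may therefore assume that $x_0=0$ and $x_1=w_0=1$, and that $\lambda(p)$ is the constant term in $z$ of $p(x)w(u)$.

The constant term of $u^i$ is $0$ for odd $i$ and $\binom{i}{i/2}$ for even $i$. In particular, it is an even integer for every $i\geq1$. The series $w$, $xw$ and $x^2w$ begin with $1$, $u$ and $u^2$, and all their other coefficients lie in the maximal ideal $\m$ of the valuation ring of $K$. Hence
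\[\lambda(1)\in1+2\m,\qquad\lambda(x)\in2\m,\qquad\lambda(x^2)\in2+2\m.\]
So $|M|<1$ and $|V|=|2|$, while $D$ is the closed unit disc.
\end{proof}

From now on, we assume the hypotheses of Theorem \ref{key}.

\begin{lemma}\label{sametree}
We have $\iota_2F=F\iota_1$ and $\pi_2F=\pi_1$ on $\Sigma_1$. In particular $S_1=S_2$, with the same split edges.
\end{lemma}

\begin{proof}
The involution $\iota_j$ acts by $-1$ on holomorphic differentials, and hence on $H_1(\Sigma_j,K)$. By Lemma \ref{faithful}, the isometry $\iota_1F^{-1}\iota_2F$ is the identity. So $F$ descends to a homeomorphism $\theta\colon S_1\to S_2$. Both $\pi_1$ and $\pi_2$ double lengths on fixed edges and preserve them on split edges, so $\theta$ is a homothety.

Let $\zeta$ be a leaf of $S_1$, and let $D_1$ and $D_2$ be the discs of the leaves $\zeta\in S_1$ and $\theta\zeta\in S_2$. By \eqref{equalres}, these two leaves have the same functional $\lambda$. If $D_1\cup D_2\neq\PP^1(K)$, we can put $\infty$ outside both discs, and Lemma \ref{leaf} gives $D_1=D_2$.

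Suppose that $D_1\cup D_2=\PP^1(K)$. Take another leaf of $S_1$, with corresponding discs $D_1'$ and $D_2'$. Each $D_j'$ lies in the complement of $D_j$, so $D_1'\cap D_2'=\emptyset$. Two disjoint closed discs do not cover $\PP^1(K)$, so the previous paragraph gives $D_1'=D_2'$. This is a contradiction.

Thus $\theta$ fixes every leaf. There are at least two leaves, so $\theta$ is an isometry. Every point of $S_1$ lies on the arc between two leaves, and arcs in $\PP^{1,\an}$ are unique. So $\theta$ is the identity.
\end{proof}

\subsection*{Counting roots}
Write $S=S_1=S_2$. At an interior point of an edge of $S$, each of the two directions along the edge defines an open disc in $\PP^1(K)$. We say that these discs are \emph{cut off} by the edge. Roots of the binary form $f_1-f_2$ are counted with multiplicity.

\begin{lemma}\label{heavy}
Suppose that $f_1\neq f_2$. Every split edge of $S$ cuts off an open disc in which $f_1-f_2$ has at least $3/2$ times as many roots as $f_1$.
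\end{lemma}

\begin{proof}
Write the edge as $\pi_1(e)$, and choose $x$ so that its annulus is $B=\{r<|x|<R\}$. By Lemma \ref{sametree}, both $A(e)$ and $A(F(e))$ map isomorphically to $B$, with compatible orientations. We may therefore regard $y_1$ and $y_2$ as invertible analytic functions on $B$. Condition \eqref{equalres} says that the Laurent series of $1/y_1$ and $1/y_2$ have the same coefficients at $x^{-1},\dots,x^{-g}$.

We say that a Laurent series has \emph{order} $n$ at the radius $\rho$ if its term in $x^n$ is strictly larger than all the others for $|x|=\rho$. Orders add in products, and the order of a polynomial is its number of roots in $|x|<\rho$. The unit $y_j$ has an order $m_j$ that does not depend on $\rho\in(r,R)$, and $f_j$ has $2m_j$ roots in $|x|\leq r$. There is a leaf of $S$ on each side of the edge, so $1\leq m_j\leq g$ by Lemma \ref{leaf}. The dominant terms of $1/y_1$ and $1/y_2$ thus lie in the range where the two series agree. It follows that $m_1=m_2=:m$.

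Put $\eta=1/y_2-1/y_1\neq0$. On some interval of radii, $\eta$ has a constant order $n$, and either $n\geq0$ or $n\leq-g-1$. The change of coordinate $x\mapsto-1/x$ replaces $n$ by $-n-g-1$ and $m$ by $g+1-m$. So we may assume that $n\geq0$. Since $n\neq-m$, there is a radius $\rho$ in this interval at which $\eta$ and $2/y_1$ have different norms. At that radius $2/y_1+\eta$ has order $-m$ or $n$. Therefore
\[f_1-f_2=f_1f_2\cdot\eta\cdot(2/y_1+\eta)\]
has order at least $4m+0-m=3m$. The disc $|x|<\rho$ contains $2m$ roots of $f_1$ and at least $3m$ roots of $f_1-f_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Suppose that $f_1\neq f_2$. For each split edge choose a disc as in Lemma \ref{heavy}, and orient the edge towards that disc. Contracting the blocks turns $S$ into a finite oriented tree. Such a tree has a vertex with no incoming edge. So there is a block $C$ such that all adjacent split edges point away from $C$.

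The discs chosen for these edges are pairwise disjoint. Together they contain every root of $f_1$ that does not retract to $C$, and by Lemma \ref{block} there are at least $2g$ of those. So $f_1-f_2$ has at least $3g$ roots. But it is a nonzero binary form of degree $2g+2$, and $2g+2<3g$.
\end{proof}

\section{Rigidity from relations}\label{rigid}

A M\"obius boundary map is induced by an equivariant isometry of the trees, and by an isomorphism of the curves. It is therefore absolutely continuous, and it respects all relations. It remains to prove the converse statements.

\begin{proof}[Proof of Theorem \ref{main}, part \textup{(i)}]
Write $X_1$ as $y_1^2=f_1(x)$, and put $\omega_i=\f_*(x^i\,dx/y_1)$ for $0\leq i\leq g-1$. These forms are a basis of $H^0(X_2,\Omega_{X_2})$. Since $\f_*$ respects the quadratic relations,
\begin{equation}\label{quadrics}
\omega_{i-1}\omega_{i+1}=\omega_i^2\qquad(1\leq i\leq g-2).
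\end{equation}
Denote the function $\omega_1/\omega_0$ on $X_2$ by $x$ as well. Then $\omega_i=x^i\omega_0$, so the canonical map of $X_2$ is $x$ followed by the Veronese embedding of degree $g-1$. The canonical system has degree $2g-2$ and no base points, so $x$ has degree two. Thus $X_2$ has an equation $y_2^2=f_2(x)$, and $\omega_0=p_0\,dx/y_2$ for a polynomial $p_0$. As $x^{g-1}\omega_0$ is holomorphic, $p_0$ is constant. After rescaling $y_2$, we have
\[\f_*(p\,dx/y_1)=p\,dx/y_2\qquad(p\in P_{g-1}).\]

By Theorem \ref{treerigid}, $\f$ is induced by a homothety $\tilde F\colon T_1\to T_2$, which descends to $F\colon\Sigma_1\to\Sigma_2$. Formula \eqref{transport} is now exactly \eqref{equalres}, so $f_1=f_2$ by Theorem \ref{key}. We obtain an isomorphism $\psi\colon X_1\to X_2$ that acts on differentials as $\f_*$.

The map $\psi^{-1}F$ is a homothety of the compact graph $\Sigma_1$ onto itself, hence an isometry. It acts trivially on $H_1(\Sigma_1,K)$. By Lemma \ref{faithful}, $F$ is the restriction of $\psi$. So $\tilde F$ differs from a M\"obius lift of $\psi$ by an element of $\Gamma_2$, and $\f$ is M\"obius.
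\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part \textup{(ii)}]
The first equivalence is Mumford's, and a conjugation has a M\"obius boundary map. Conversely, let $\f$ be as in the statement. If $X_1$ is hyperelliptic, then $\ch k\neq2$ and part (i) applies.

Otherwise we argue as in \cite[\S3]{CK}. The ideal of the canonical embedding of $X_1$ is generated by a quartic if $g=3$, and by quadrics and cubics if $g\geq4$ (Petri's theorem, in any characteristic \cite{SaintDonat}). Identify the two canonical spaces by $\f_*$. Then the canonical image of $X_2$ is contained in that of $X_1$, and so is equal to it. This image is not rational, so $X_2$ is canonically embedded and $X_2\cong X_1$.
\end{proof}

\section{Counterexamples}\label{examples}

A curve over $k$ of genus $g$ whose skeleton has first Betti number $g$ is uniformized by a Schottky group over a finite extension of $k$. An isometry of skeleta lifts to an equivariant isometry of trees. It therefore gives an absolutely continuous boundary map, and the conformal dimensions agree.

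\begin{proof}[Proof of Theorem \ref{sharp}, part \textup{(i)}]
First let $g=2$. The quotient of two independent differentials is transcendental over $K$, so all $R_d$ vanish. Two hyperbolic elements $\gamma_1,\gamma_2$ with disjoint axes generate a Schottky group whose skeleton consists of two loops joined by an edge. The three lengths are the two translation lengths and the distance between the axes. They do not change when the multiplier of $\gamma_1$ is multiplied by a unit. There are uncountably many units, and a conjugacy class of Schottky groups has only countably many multipliers. So we obtain non-isomorphic curves with isometric skeleta.

Now let $\ch k=2$ and $g\geq2$. Choose distinct $a_0,\dots,a_g\in k$, and put $\delta=\min_{i\neq j}|a_i-a_j|$. For $t=(t_0,\dots,t_g)\in k^{g+1}$ with $0<|t_i|<\delta$, consider
\[X_t\colon\quad w^2+w=r_t(x)=\sum_{i=0}^g\frac{t_i}{x-a_i}.\]
The different has exponent two at the point over each $a_i$. So $X_t$ has genus $g$, and its holomorphic differentials are the forms $\omega_c=\sum c_i\,dx/(x-a_i)$ with $\sum c_i=0$. They are pulled back from $\PP^1$ by a separable map, so the relations between them do not depend on $t$.

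Such curves are known to be Mumford curves (see \cite{Mikami}), but we need the skeleton. Outside the disjoint discs $|x-a_i|\leq|t_i|$ we have $|r_t|<1$, so the covering splits into two sheets $|w|<1$ and $|w+1|<1$. On the disc $|x-a_i|<\delta$ we can write $r_t=t_i/(x-a_i)+b^2+b$, with $b$ analytic and $|b|<1$. The function $z=(w+b)/(w+b+1)$ satisfies $x-a_i=t_i(z+1/z)$. Hence the preimage of this disc is an annulus joining the two sheets, and $\omega_c$ has residue $c_i$ along it. The skeleton consists of two copies of the tree spanned by the boundary points of the discs $|x-a_i|\leq|t_i|$, glued at their $g+1$ leaves. Its first Betti number is $g$, and a cycle on it is determined by its coefficients at these $g+1$ places.

If $|t_i'|=|t_i|$ for all $i$, we thus get an isometry between the skeleta of $X_t$ and $X_{t'}$. Its boundary map satisfies $\f_*\omega_c=\omega_c$, and so respects all relations.

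An isomorphism $X_t\to X_{t'}$ covers one of the finitely many M\"obius transformations $h$ that permute the $a_i$, and then $r_{t'}\circ h-r_t=b^2+b$ for some $b\in K(x)$. The left side has only simple poles, so $b$ is constant. Hence $t'$ is determined by $t$ and $h$, and all but finitely many $X_{t'}$ are not isomorphic to $X_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, part \textup{(ii)}]
We construct a family of curves whose quadratic relations fill out a neighbourhood of an integral quadratic form, apart from three hyperplanes. We then apply an integral automorphism of that form.

Put $(a_1,a_2,a_3)=(0,1,-1)$. For $c=(c_1,c_2,c_3)$ near $c^0=(4,1,1)$, define $q_c\in P_2$ by $q_c(a_i)=c_i^{-2}\prod_{j\neq i}(a_i-a_j)^{-2}$. The polynomial $q_{c^0}=(3x^2+1)/16$ has two distinct roots. Fix a small $\delta\in|K^*|$. For $(c,t)\in k^6$ close enough to $(c^0,0)$, with all $t_i\neq0$, consider the curve of genus three
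\[X_{c,t}\colon\quad y^2=q_c(x)\prod_{i=1}^3\big((x-a_i)^2-4t_i\big).\]
Outside the discs $|x-a_i|<\delta$, each of the last three factors is the square of a unit. So this part of the curve is isomorphic to the conic $y^2=q_c(x)$ with six discs removed. The part over the $i$-th disc is the annulus $|t_i|/\delta<|z|<\delta$, on which
\[x=a_i+z+\frac{t_i}{z},\qquad\frac{dx}{y}=w_i(x)\frac{dz}{z},\qquad w_i=\Big(q_c\prod_{j\neq i}\big((x-a_j)^2-4t_j\big)\Big)^{-1/2}.\]
Here $w_i$ is analytic over $k$ in $(x,c,t)$, and we choose the branch with $w_i(a_i)=c_i$ for $t=0$. The skeleton is therefore a tree of bounded length with three edges attached. So $X_{c,t}$ is a Mumford curve, and the total length of its skeleton is
\begin{equation}\label{length}
-\log|t_1t_2t_3|+O(1).
\end{equation}
The three edges define free generators $\gamma_1,\gamma_2,\gamma_3$ of the Schottky group. The measures $\nu_i=\nu_{\gamma_i}$ form the basis dual to the residues $\lambda_i$ along these edges. As functionals on $P_2$, the residues are
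\[\lambda_i(p)=\sum_{n\geq0}\binom{2n}{n}t_i^n\cdot\big(\text{coefficient of $(x-a_i)^{2n}$ in $pw_i$}\big).\]

On the dual of $P_2$, consider the nondegenerate form
\[\langle\lambda,\lambda'\rangle=\lambda(1)\lambda'(x^2)-2\lambda(x)\lambda'(x)+\lambda(x^2)\lambda'(1).\]
It is invariant under translations of $x$, and evaluations at points are isotropic. So its conic is the canonical image of the curve. With $G_{ij}=\langle\lambda_i,\lambda_j\rangle$, the ideal of all relations is therefore generated by $Q_{c,t}=\sum G_{ij}\nu_i\nu_j$. The $G_{ij}$ are analytic in a full neighbourhood of $(c^0,0)$, and
\[G_{ij}=c_ic_j(a_i-a_j)^2+O(t)\quad(i\neq j),\qquad G_{ii}=4c_i^2t_i\,(1+O(t)).\]
The Jacobian of $(c,t)\mapsto(G_{ij})_{i\leq j}$ at $(c^0,0)$ is block triangular. It is invertible, because $(c_1c_2,c_1c_3,c_2c_3)$ has Jacobian determinant $-2c_1c_2c_3$. By the inverse function theorem, every quadratic form over $k$ that is close to
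\[Q^0=8(\nu_1\nu_2+\nu_1\nu_3+\nu_2\nu_3)\]
and has nonzero diagonal coefficients is of the form $Q_{c,t}$, and $\log|t_i|=\log|G_{ii}|+O(1)$.

The form $Q^0$ is invariant under the substitution $(\nu_1,\nu_2,\nu_3)\mapsto(\nu_1+2\nu_3,\nu_2+2\nu_3,-\nu_3)$. For small $\varepsilon\in k^*$, let $X_1$ be the curve with relation $Q^0+\varepsilon\nu_1^2+\varepsilon^2\nu_2^2+\varepsilon^2\nu_3^2$. Let $X_2$ be the curve whose relation is obtained from this one by the substitution; its diagonal coefficients are $\varepsilon$, $\varepsilon^2$ and $4\varepsilon+5\varepsilon^2$. Write $\beta_1,\beta_2,\beta_3$ for the generators of $\Gamma_2$, and define
\[\alpha(\gamma_1)=\beta_1\beta_3^2,\qquad\alpha(\gamma_2)=\beta_2\beta_3^2,\qquad\alpha(\gamma_3)=\beta_3^{-1}.\]
By \eqref{abel}, the boundary map of $\alpha$ identifies the two ideals of relations. By \eqref{length}, the skeleta have total lengths $-5\log|\varepsilon|+O(1)$ and $-4\log|\varepsilon|+O(1)$. So $X_1\not\cong X_2$ for small $\varepsilon$.
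\end{proof}

\section{Rigidity for all Mumford curves}\label{general}

In this section $g\geq2$, the characteristic is arbitrary, and $n\geq1$. We take as vertices of $T$ only its points of valency at least three.

\subsection*{Growth and nondegeneracy}
Let $\rad(\zeta)$ be the radius of the disc corresponding to a point $\zeta$ of type 2 or 3 in $\PP^{1,\an}$. The function $\log\rad$ is $1$-Lipschitz for the path metric, and $\rad(\gamma\zeta)=|\gamma'(\zeta)|\rad(\zeta)$ for $\gamma\in\PGL(2,K)$. If $\mu$ corresponds to $h\,dz^{n+1}$, then $|h|\rad^{n+1}$ is continuous and $\Gamma$-invariant on $T$, hence bounded. Cauchy's inequality gives the familiar estimate
\begin{equation}\label{growth}
\Big|\int_U(z-a)^i\,d\mu\Big|\leq C\diam(U)^{i-n}\qquad(0\leq i\leq2n)
\end{equation}
for balls $U$ of $\Lambda$ and $a\in U$.

Let $W\subseteq P_{2n}$ be the span of the polynomials $(az+b)^{2n}$. It is the $\PGL(2,K)$-submodule generated by $1$, and it equals $P_{2n}$ in characteristic zero. A nonzero submodule of $P_{2n}$ contains a nonzero vector fixed by the unipotent group of translations, so it contains $1$. Hence $W$ is irreducible. It remains irreducible under $\Gamma$, since a nonabelian free subgroup of $\PGL(2,K)$ is Zariski dense. By \eqref{equiv}, the kernel of
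\[I_\mu\colon W\to\{\text{finitely additive measures on }\Lambda\},\qquad I_\mu(p)(U)=\int_Up\,d\mu,\]
is stable under $\Gamma$. So $I_\mu$ is injective if $\mu$ is nondegenerate, and zero otherwise.

\begin{lemma}\label{nondeg}
Let $\nu,\nu'\in\Coc(\Gamma,2)$ be nonzero. Then $\nu\cdot\nu'$ is nondegenerate, unless $\ch K=2$ and the quotient of the two differentials is a square in $K(X)$. A nondegenerate product always exists.
\end{lemma}

\begin{proof}
Here $n=1$. Suppose that $\mu=\nu\cdot\nu'\neq0$ has $I_\mu=0$. Then $W\neq P_2$, so $\ch K=2$ and $W$ is spanned by $1$ and $z^2$. The action on $P_2/W$ is trivial. So $\kappa(U)=(\int_Uz\,d\mu)^{1/2}$ is a harmonic measure of weight two. Let $h\,dz$ be its differential. A Laurent expansion of $h^2$ in powers of $z-a$ has only even terms, so
\[\Res_e(h^2dz)=\Res_e(z^2h^2dz)=0,\qquad\Res_e(zh^2dz)=\Res_e(h\,dz)^2.\]
Hence $\mu=\kappa\cdot\kappa$, and by Theorem \ref{poisson} the quotient $\nu/\nu'=(\kappa/\nu')^2$ is a square. Finally, the canonical map is separable, being an embedding or the hyperelliptic covering. So not all quotients of holomorphic differentials are squares.
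\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Suppose that $\f$ is M\"obius, and let $\mu_2$ be the image of $\mu_1$ under the induced isomorphism of curves. If $\mu_1=\nu\cdot\nu'$, then $\mu_2=\f_*\nu\cdot\f_*\nu'$. We have $\mu_2(\f U)=\int_Up\,d\mu_1$ for the polynomial $p=(\f')^{-n}$. Expanding $p$ around a point of $U$ and using \eqref{growth}, we see that $\f$ has density $p(\xi)$ at every $\xi\neq\infty$. This is nonzero unless $\f(\xi)=\infty$. Together with Lemma \ref{nondeg}, this leaves only the converse to be proved.

Suppose that $\f$ has density $c\neq0$ at $\xi$. For $p\in W$, define finitely additive measures of total mass zero on $\Lambda_1$ by
\[I_1(p)(U)=\int_Up\,d\mu_1,\qquad I_2(p)(U)=\int_{\f U}p\,d\mu_2.\]
The map $I_1$ is injective, and for $\gamma\in\Gamma_1$ we have
\begin{equation}\label{twoactions}
I_1(p)(\gamma U)=I_1(p|\gamma)(U),\qquad I_2(p)(\gamma U)=I_2(p|\alpha(\gamma))(U).
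\end{equation}

We claim that $I_1(W)\cap I_2(W)\neq0$. Suppose not. Evaluation on the sets $U(e)$, for $e$ in a suitable finite set $E$ of oriented edges, is injective on the finite-dimensional space $I_1(W)\oplus I_2(W)$. As $K$ is complete, there is a constant $C_0>0$ such that
\begin{equation}\label{lower}
\max_{e\in E}\big|I_2(q)(U(e))-I_1(p)(U(e))\big|\geq C_0\|p\|\qquad(p,q\in W),
\end{equation}
where $\|p\|=|p(\zeta_0)|$ is the norm at the Gauss point $\zeta_0$. Choose $\gamma_j\in\Gamma_1$ with $\gamma_j\zeta_0\to\xi$, and put $\rho_j=\rad(\gamma_j\zeta_0)$. Then $\|(1|\gamma_j)\|=\rho_j^{-n}$. Apply \eqref{lower} to $p=c\cdot(1|\gamma_j)$ and $q=1|\alpha(\gamma_j)$. By \eqref{twoactions},
\[\max_{e\in E}\big|\mu_2(\f\gamma_jU(e))-c\,\mu_1(\gamma_jU(e))\big|\geq C_0|c|\rho_j^{-n}.\]
Replacing a set $\gamma_jU(e)$ by its complement only changes a sign. The edges $\gamma_je$ stay at bounded distance from $\gamma_j\zeta_0$. So for large $j$, either $\gamma_jU(e)$ or its complement is a ball, and these balls tend to $\xi$. The diameter of such a ball is the radius of an endpoint of $\gamma_je$, which is comparable to $\rho_j$. This contradicts \eqref{density} and proves the claim.

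By irreducibility, $I_2$ is injective and $I_1(W)=I_2(W)$. So $L=I_2^{-1}I_1$ is a linear automorphism of $W$ with $L(p|\gamma)=L(p)|\alpha(\gamma)$. For $a\in\PP^1(K)$, let $l(a)\in\PP(W)$ be the line spanned by $(z-a)^{2n}$, or by $1$ if $a=\infty$. The eigenvalues of a hyperbolic element $\gamma$ on $P_{2n}$ have distinct absolute values, and the smallest one has eigenline $l(\gamma^+)$. Therefore
\[L\,l(\gamma^+)=l(\alpha(\gamma)^+)=l(\f(\gamma^+))\qquad(\gamma\in\Gamma_1-\{1\}).\]
There are infinitely many points $\gamma^+$, so $L$ preserves the curve $l(\PP^1)$.

Write $2n=rs$, where $r=1$ in characteristic zero, and $r$ is the largest power of the characteristic dividing $2n$ otherwise. Then $(z-a)^{2n}=(z^r-a^r)^s$ with $s\neq0$ in $K$, so $a^r\mapsto l(a)$ is a closed embedding of $\PP^1$. Hence $L$ induces a M\"obius transformation of the parameter $a^r$. Taking $r$-th roots of its coefficients, we find a M\"obius transformation that agrees with $\f$ at all the points $\gamma^+$. These are dense in $\Lambda_1$, so $\f$ is M\"obius.
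\end{proof}

\begin{remark}
A hyperelliptic curve has $\binom{g-1}{2}$ independent quadratic relations. The proof of Theorem \ref{main}(i) uses only the $g-2$ relations \eqref{quadrics}.
\end{remark}

\begin{remark}
Theorem \ref{sharp}(ii) concerns genus three. We do not know whether the relations alone determine the isomorphism class of a hyperelliptic Mumford curve of large genus in characteristic different from two.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BPR} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. \textbf{605} (2013), 93--121.

\bibitem{Coornaert} M.~Coornaert, \emph{Rigidit\'e ergodique de groupes d'isom\'etries d'arbres}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992), 301--304.

\bibitem{CoornaertPacific} M.~Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. \textbf{159} (1993), 241--270.

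\bibitem{CK} G.~Cornelissen and J.~Kool, \emph{Measure-theoretic rigidity for Mumford curves}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 851--869; arXiv:1106.4119.

\bibitem{Furman} A.~Furman, \emph{Coarse-geometric perspective on negatively curved manifolds and groups}, in: Rigidity in dynamics and geometry, Springer, 2002, 149--166.

\bibitem{GvdP} L.~Gerritzen and M.~van der Put, \emph{Schottky groups and Mumford curves}, Lecture Notes in Math. 817, Springer, 1980.

\bibitem{HP} S.~Hersonsky and F.~Paulin, \emph{On the rigidity of discrete isometry groups of negatively curved spaces}, Comment. Math. Helv. \textbf{72} (1997), 349--388.

\bibitem{KN} I.~Kapovich and T.~Nagnibeda, \emph{The Patterson--Sullivan embedding and minimal volume entropy for outer space}, Geom. Funct. Anal. \textbf{17} (2007), 1201--1236.

\bibitem{Kuusalo} T.~Kuusalo, \emph{Boundary mappings of geometric isomorphisms of Fuchsian groups}, Ann. Acad. Sci. Fenn. Ser. A I \textbf{545} (1973).

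\bibitem{Mikami} R.~Mikami, \emph{Cyclic coverings of the projective line by Mumford curves in positive characteristic}, arXiv:1612.01077.

\bibitem{Mostow} G.~D.~Mostow, \emph{Strong rigidity of locally symmetric spaces}, Ann. of Math. Studies 78, Princeton University Press, 1973.

\bibitem{Mumford} D.~Mumford, \emph{An analytic construction of degenerating curves over complete local rings}, Compositio Math. \textbf{24} (1972), 129--174.

\bibitem{PT} J.~Poineau and D.~Turchetti, \emph{Berkovich curves and Schottky uniformization}, arXiv:2010.09043.

\bibitem{vdPT} M.~van der Put and J.~Top, \emph{Whittaker groups and hyperelliptic curves}, arXiv:2605.22406.

\bibitem{SaintDonat} B.~Saint-Donat, \emph{On Petri's analysis of the linear system of quadrics through a canonical curve}, Math. Ann. \textbf{206} (1973), 157--175.

\bibitem{Schneider} P.~Schneider, \emph{Rigid-analytic $L$-transforms}, in: Number theory, Noordwijkerhout 1983, Lecture Notes in Math. 1068, Springer, 1984, 216--230.

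\bibitem{T1} J.~Teitelbaum, \emph{Values of $p$-adic $L$-functions and a $p$-adic Poisson kernel}, Invent. Math. \textbf{101} (1990), 395--410.

\bibitem{T2} J.~Teitelbaum, \emph{The Poisson kernel for Drinfeld modular curves}, J. Amer. Math. Soc. \textbf{4} (1991), 491--511.

\bibitem{Tukia} P.~Tukia, \emph{Differentiability and rigidity of M\"obius groups}, Invent. Math. \textbf{82} (1985), 557--578.

\bibitem{Yelton} J.~Yelton, \emph{Branch points of split degenerate superelliptic curves II: on a conjecture of Gerritzen and van der Put}, arXiv:2407.11303.

\end{thebibliography}

\end{document}
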